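\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{xspace}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ooea}{$(1+1)$-EA\xspace}
\newcommand{\hottopic}{\textsc{HotTopic}\xspace}
\DeclareMathOperator{\Out}{out}
\DeclareMathOperator{\In}{in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Where Hillclimbing Starts to Fail on Monotone Functions]{Where Hillclimbing Starts to Fail on Monotone Functions: A relative entropy argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strictly monotone functions $f:\{0,1\}^n\to\R$ have no local optima other than the global one, and yet they can defeat a hillclimber that mutates slightly too much. For the $(1+1)$-Evolutionary Algorithm with mutation rate $c/n$, Lengler, Martinsson and Steger proved a runtime bound of $O(n\log^2 n)$ for $c\le 1+\eps$, where $\eps>0$ is a small unspecified constant. Exponential runtimes were known for $c>2.13\ldots$. The order of the worst-case runtime was open even for the standard choice $c=1$.

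We prove the optimal bound $O(n\log n)$ for all monotone functions and all constants $0<c\le 3/2$. The proof adds a relative entropy to the expected distance from the optimum and shows that the sum decays exponentially. Conversely, for every $c\ge 1.59$ we construct monotone functions on which the runtime is exponential. So the transition takes place between $1.5$ and $1.59$. This is below the threshold of the \hottopic functions, and even below that of dynamic linear functions.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$(1+1)$-Evolutionary Algorithm}, or \ooea, is one of the most basic hillclimbers for maximizing a function $f:\{0,1\}^n\to\R$. It stores one search point, which is initially uniformly random. A round consists of a mutation and a selection. The mutation produces an \emph{offspring} by flipping the $n$ bits independently, each with probability $c/n$. The selection makes the offspring the new search point unless its $f$-value is smaller than the current one. The constant $c>0$ is the \emph{mutation parameter}. A round in which the search point changes is an \emph{update}, and the \emph{runtime} is the number of rounds until a maximum of $f$ is reached.

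We call $f$ \emph{monotone} if turning a zero-bit into a one-bit always strictly increases its value. Doerr, Jansen, Sudholt, Winzen and Zarges~\cite{DJSWZ10,DJSWZ13} discovered that on this class the value of $c$ is decisive. For $c<1$ the runtime is always $O(n\log n)$, while for large $c$ it can be exponential. They asked for the order of the worst-case runtime at $c=1$, and for the largest $c$ at which the runtime is always polynomial.

For $c=1$, Jansen's pessimistic model gives the bound $O(n^{3/2})$, see~\cite{Jansen,CDF}. This is tight if an adversary may choose a new monotone function in each round~\cite{KLLS}, so a better bound has to use that $f$ is fixed. Lengler, Martinsson and Steger~\cite{LMS} did this by means of Moser's entropy compression method~\cite{Moser}. They obtained the bound $O(n\log^2 n)$ for all $c\le 1+\eps$, with a small constant $\eps>0$. In the other direction, the \hottopic functions of~\cite{LS,Lengler} require exponential time for $c>2.13\ldots$. To our knowledge neither result has been improved; see~\cite{HLR} for a recent account.

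We improve both the runtime and the range of $c$ in the theorem of~\cite{LMS}.

\begin{theorem}\label{thm:upper}
Let $0<c\le 3/2$ be a constant. For every monotone function and every initial search point, the \ooea with mutation parameter $c$ has runtime $O(n\log n)$, in expectation and with probability $1-o(1)$. The expected number of updates is $O(n)$. The hidden constants depend only on $c$.
\end{theorem}

The order $n\log n$ is optimal: from a random start, it takes $\Omega(n\log n)$ rounds just to flip every initial zero-bit once. In particular, Theorem~\ref{thm:upper} answers the first question of Doerr et al. Our second result shows that the constant $3/2$ cannot be increased by much.

\begin{theorem}\label{thm:lower}
For every constant $c\ge 1.59$ there is a $\delta>0$ such that for all large $n$ there is a monotone function with the following property. With probability at least $1-e^{-\delta n}$, the search point of the \ooea with mutation parameter $c$ has at least $\delta n$ zero-bits throughout the first $e^{\delta n}$ rounds.
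\end{theorem}

Together the two theorems narrow the window for the second question from $[1+\eps,\,2.13\ldots]$ to $[1.5,\,1.59]$. We do not determine the exact critical value. However, Theorem~\ref{thm:lower} excludes a natural candidate for it. For linear functions whose positive weights are redrawn in every round from a permutation-invariant distribution, the critical value is the positive root $1.5936\ldots$ of $(2-c)e^c=2$. It is attained by \emph{Dynamic BinVal}, where the weights are a random permutation of the powers of two~\cite{LSch,LM,HLR}. Since $1.59$ is smaller than this root, static monotone functions become hard strictly earlier.

Let us describe the ideas behind the proofs. An update can move away from the optimum if it repairs one important zero-bit and loses several unimportant one-bits. For this to be typical, the zero-bits have to sit in special positions, and then the search point has little entropy. In~\cite{LMS} this is exploited by comparing a forward and a backward description of the whole run. We keep their idea of ordering bits by importance, and of comparing the two directions of time. But we apply it to the law of the search point at a single moment. Our potential is twice the expected number of zero-bits plus a relative entropy, which measures how special their positions are.

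Two observations make this potential effective. First, the zero-bits created by an update are less important than the repaired bit, and this remains true when their importance is measured at the new search point. This leads to the constant $3/2$. Second, single-bit improvements are always accepted, and they erase the information in the search point at an exponential rate. This saves the second logarithm. For Theorem~\ref{thm:lower} we turn the levels of the \hottopic construction into a fast clock. A static function can then redraw its weights every few rounds, and we choose a distribution of weights that is slightly worse for the algorithm than Dynamic BinVal.

\section{Preliminaries: the cost of single updates}\label{sec:single}

We identify a search point with the set $X\subseteq[n]$ of its \emph{zero-bits}. Thus $f$ is monotone if $X\subsetneq Y$ implies $f(X)>f(Y)$, and the optimum is $\emptyset$. We write $X+i$ and $X-i$ for adding and removing an element. Logarithms are natural, and $n$ is always sufficiently large. In Sections~\ref{sec:single}--\ref{sec:upper} we fix a constant $0<c\le 3/2$ and a monotone function $f$, and we put
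\[
\lambda:=\frac{c}{n-c},\qquad N:=\Big\lceil\frac{3n}{2c}\Big\rceil\ge n,\qquad b:=\lambda N=\frac32+O(1/n).
\]

We write $X\to Y$, and call this pair an update, if $X\ne Y$ and $f(Y)\ge f(X)$. Its \emph{type} is $(k,d)$, where $k=|X\setminus Y|$ is the number of \emph{upflips} and $d=|Y\setminus X|$ is the number of \emph{downflips}. By monotonicity every update has $k\ge1$, and every pair with $k\ge 1$ and $d=0$ is an update. In state $X$, the algorithm performs the update $X\to Y$ with probability $(1-c/n)^n\lambda^{k+d}$.

\subsection{Splitting the cost of an update}

Let $\mu$ be a probability distribution on search points whose support is closed under updates. In this section $Z$ has law $\mu$, and $m:=|Z|$. Define
\[
\pi(X):=\frac{|X|!}{N^{|X|}},\qquad h(X):=\frac{\mu(X)}{\pi(X)}.
\]
The \emph{cost} of the updates of type $(k,d)$ is
\[
J_{k,d}(\mu):=\lambda^{k+d-1}\sum_{X\to Y}\mu(X)\Big(\log\frac{h(Y)}{h(X)}+2(d-k)\Big),
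\]
where the sum is over all updates of this type with $\mu(X)>0$. We will see in Section~\ref{sec:chain} that the costs add up to the derivative of our potential.

Give each update of type $(k,d)$ an arbitrary weight $a(X,Y)>0$. We apply the inequality $\log x\le ax-1-\log a$ with $x=h(Y)/h(X)$ and obtain
\begin{equation}\label{eq:split}
J_{k,d}(\mu)\le\Exp[\Out(Z)+\In(Z)],
\end{equation}
where, with sums over all updates of type $(k,d)$,
\begin{align*}
\Out(Z)&:=\lambda^{k+d-1}\sum_{Y:\,Z\to Y}\big(2(d-k)-1-\log a(Z,Y)\big),\\
\In(Z)&:=\lambda^{k+d-1}\sum_{X:\,X\to Z}a(X,Z)\frac{\pi(X)}{\pi(Z)}.
\end{align*}
The functions $\Out$ and $\In$ do not depend on $\mu$.

If $m<d$ then $\In(Z)=0$. Otherwise every $X$ in the last sum has the form $(Z\setminus B)\cup A$, where $B$ is a $d$-subset of $Z$ and $A$ is a $k$-set disjoint from $Z$. Hence $\pi(X)/\pi(Z)=N^{d-k}(m-d+k)!/m!$, and
\begin{equation}\label{eq:in}
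\In(Z)=\lambda^{k-1}\frac{b^d}{d!}\binom{m-d+k}{k}\,
\Exp_B\Big[\frac{k!}{N^k}\sum_A a\big((Z\setminus B)\cup A,\,Z\big)\Big].
\end{equation}
Here $B$ is a uniformly random $d$-subset of $Z$, and $A$ runs over those $k$-sets disjoint from $Z$ for which $(Z\setminus B)\cup A\to Z$. There are at most $N^k/k!$ of them.

\subsection{Ranks of bits}

For $S\subseteq[n]$, list the positions $i\notin S$ in order of decreasing $f(S+i)$, so that the least important bit comes first. If $i$ is in place $l$ of this list, we call
\[
r(S,i):=l/N\in(0,1]
\]
its \emph{rank}. We consider two rules for breaking ties, namely by increasing and by decreasing index. For a function $\varphi$ on $[0,1]$, we denote by $\langle\varphi\rangle_Z$ the average over the two rules of
\[
\sum_{i\in Z}\varphi\big(r(Z-i,i)\big).
\]
The next proposition holds for either rule.

\begin{proposition}\label{prop:rank}
Let $S+i\to S\cup B$ be an update, where $S$, $\{i\}$ and $B$ are disjoint and $|B|\ge2$. Then every $j\in B$ satisfies
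\[
r(S,j)<r(S,i)\qquad\text{and}\qquad r\big((S\cup B)-j,\,j\big)<r(S,i).
\]
\end{proposition}

\begin{proof}
The first inequality follows from $f(S+j)>f(S\cup B)\ge f(S+i)$. For the second, let $S':=(S\cup B)-j$, which is a proper superset of $S$. If $j'\notin S'$ and $r(S',j')\le r(S',j)$, then
\[
f(S+j')>f(S'+j')\ge f(S'+j)\ge f(S+i).
\]
There are $N r(S',j)$ such positions $j'$, and all of them precede $i$ in the list for $S$.
\end{proof}

\subsection{Updates with one upflip}

For $d\ge1$ and $0<u\le1$ let
\[
g_d(u):=\frac{1-u^d}{d}+u^d\big((d-1)(2-\log u)-1\big),\qquad
G_b(u):=\sum_{d\ge1}\frac{b^d}{d!}\,g_d(u).
\]
With $g_d(0):=1/d$, each $g_d$ is continuous on $[0,1]$, and $|g_d|=O(d)$. So $G_b(u)$ is jointly continuous in $b$ and $u\in[0,1]$.

\begin{proposition}\label{prop:one}
We have $\sum_{d\ge1}J_{1,d}(\mu)\le\Exp\langle G_b\rangle_Z+e^b$.
\end{proposition}

\begin{proof}
It suffices to show for each $d\ge1$ that
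\begin{equation}\label{eq:one}
J_{1,d}(\mu)\le\frac{b^d}{d!}\big(\Exp\langle g_d\rangle_Z+1\big).
\end{equation}

First let $d\ge2$. Fix a rule for ties and write $r_i:=r(Z-i,i)$ for $i\in Z$. We give the update $S+i\to S\cup B$ the weight $r(S,i)^{d-1}$. By the first part of Proposition~\ref{prop:rank}, at most $(Nr_i)^d/d!$ updates of type $(1,d)$ leave $Z$ with upflip $i$. Each contributes $\lambda^d((d-1)(2-\log r_i)-1)$ to $\Out(Z)$. This number is positive, so
\[
\Out(Z)\le\frac{b^d}{d!}\sum_{i\in Z}r_i^d\big((d-1)(2-\log r_i)-1\big).
\]
Next fix a $d$-set $B\subseteq Z$ and $j\in B$, and consider the positions $i\notin Z$ with $(Z\setminus B)+i\to Z$. By the second part of Proposition~\ref{prop:rank}, their ranks $r(Z\setminus B,i)$ lie in $(r_j,1]$. They are also distinct multiples of $1/N$. Therefore
\[
\frac1N\sum_i r(Z\setminus B,i)^{d-1}\le\int_{r_j}^1u^{d-1}\,du+\frac1N=\frac{1-r_j^d}{d}+\frac1N.
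\]
If $B$ is uniform and $j$ is uniform in $B$, then $j$ is uniform in $Z$. Since $m-d+1\le m\le N$, equation~\eqref{eq:in} gives
\[
\In(Z)\le\frac{b^d}{d!}\Big(\sum_{j\in Z}\frac{1-r_j^d}{d}+1\Big).
\]
We insert both bounds into~\eqref{eq:split}. Its left-hand side does not depend on the rule for ties, and averaging over the two rules yields~\eqref{eq:one}.

For $d=1$ we use the weight $1$. For $i\in Z$, let $p_i$, $q_i$ and $w_i$ count the positions $j\notin Z$ for which $f(Z-i+j)$ is larger than, equal to and smaller than $f(Z)$, respectively. Then
\[
\Out(Z)+\In(Z)=\lambda\sum_{i\in Z}\big(-(p_i+q_i)+(w_i+q_i)\big)=\lambda\sum_{i\in Z}(w_i-p_i).
\]
Let $r_i^+$ and $r_i^-$ be the values of $r(Z-i,i)$ under the two rules. We have $N(r_i^++r_i^-)=2p_i+q_i+2$ and $p_i+q_i+w_i\le N-1$. Hence $w_i-p_i\le N(1-r_i^+-r_i^-)+1$. As $g_1(u)=1-2u$, this gives~\eqref{eq:one}.
\end{proof}

The remaining type $(1,0)$ consists of the single-bit improvements. Their first use is to cancel the term that depends on the ranks.

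\begin{proposition}\label{prop:zero}
For every function $\varphi:[0,1]\to\R$,
\[
J_{1,0}(\mu)\le-\Exp\langle\varphi\rangle_Z+(\log I-2)\,\Exp[m]+1,
\qquad\text{where } I:=\frac1N\sum_{l=1}^Ne^{\varphi(l/N)}.
\]
\end{proposition}

\begin{proof}
Fix a rule for ties, and give the update $S+i\to S$ the weight $e^{\varphi(r(S,i))}/I$. Since $Z\to Z-i$ for every $i\in Z$,
\[
\Out(Z)=\sum_{i\in Z}\big(-3+\log I-\varphi(r(Z-i,i))\big).
\]
The ranks $r(Z,i)$ with $i\notin Z$ are distinct, so~\eqref{eq:in} gives $\In(Z)\le m+1$. Now apply~\eqref{eq:split} and average over the two rules.
\end{proof}

If we take $\varphi=G_b$, then Propositions~\ref{prop:one} and~\ref{prop:zero} add up to a bound in which $f$ no longer appears. For large $n$ the coefficient of $\Exp[m]$ in this bound is negative, because
\begin{equation}\label{eq:integral}
\int_0^1e^{G_{3/2}(u)}\,du<e^2.
\end{equation}
This numerical inequality is verified in Appendix~\ref{app:integral}.

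\subsection{Updates with several upflips}

For these updates we do not need ranks.

\begin{proposition}\label{prop:several}
There is a constant $C_1$ with $\sum_{k\ge2}\sum_{d\ge0}J_{k,d}(\mu)\le C_1$.
\end{proposition}

\begin{proof}
We use the weight $a_{k,d}:=e^{2(d-k)-1}$ if $1\le d\le k$, and $a_{k,d}:=1$ otherwise. For $d=0$ we have $\Out(Z)=-\lambda^{k-1}\binom mk(2k+1)$. For $1\le d\le k$ we have $\Out(Z)=0$. For $d>k$ the summands of $\Out(Z)$ are positive, and so
\[
\Out(Z)\le\lambda^{k-1}\binom mk\frac{b^d}{d!}\big(2(d-k)-1\big).
\]
In all cases, \eqref{eq:in} and $a_{k,d}\le1$ imply
\[
\In(Z)\le\lambda^{k-1}\frac{b^d}{d!}\Big(a_{k,d}\binom mk+\Delta_k\Big),
\qquad\text{where }\Delta_k:=\binom{m+k}{k}-\binom mk.
\]
For fixed $k\ge2$, the sum of $\Out(Z)+\In(Z)$ over all $d$ is thus at most
\[
\lambda^{k-1}\binom mk\Big[-2k+\sum_{d=1}^k\frac{b^d}{d!}e^{2(d-k)-1}+2\sum_{d>k}(d-k)\frac{b^d}{d!}\Big]+e^b\lambda^{k-1}\Delta_k.
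\]
As $b^d/d!\le b$, the first sum in the bracket is at most $be^{-1}/(1-e^{-2})<1$. The second sum is largest for $k=2$, where it equals $(b-2)e^b+b+2=1.259\ldots+o(1)<3/2$. So the bracket is negative. Finally,
\begin{align*}
\sum_{k\ge0}\lambda^{k-1}\Delta_k
&=\frac{(1-\lambda)^{-m-1}-(1+\lambda)^m}{\lambda}\\
&=\frac{1-(1-\lambda)(1-\lambda^2)^m}{\lambda(1-\lambda)^{m+1}}
\le\frac{1+n\lambda}{(1-\lambda)^{n+1}}=O(1).\qedhere
\end{align*}
\end{proof}

\section{Relative entropy of the Markov chain}\label{sec:chain}

We now pass to continuous time. Let the rounds take place at the points of an independent Poisson process of intensity
\[
\Lambda:=\lambda^{-1}(1-c/n)^{-n}=\Theta(n).
\]
Then the search point $(Z_t)_{t\ge0}$ is a Markov chain in which each update of type $(k,d)$ has rate $\lambda^{k+d-1}$. We fix an arbitrary $Z_0$ and denote the law of $Z_t$ by $\mu_t$. In the notation of Section~\ref{sec:single}, our potential is
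\[
\Psi(\mu):=\Exp[\log h(Z)]+2\,\Exp[m].
\]

\begin{proposition}\label{prop:range}
Every distribution $\mu$ satisfies $\Exp[m]-1\le\Psi(\mu)\le3N$.
\end{proposition}

\begin{proof}
The upper bound follows from $h(Z)\le N^m/m!\le e^N$ and $m\le N$. For the lower bound, note that the sets of any given size have total $\pi$-mass at most $1$. By Jensen's inequality,
\[
\Exp[-\log h(Z)-m]\le\log\sum_X\pi(X)e^{-|X|}\le\log\sum_{l\ge0}e^{-l}<1.\qedhere
\]
\end{proof}

The second use of the single-bit improvements is that they decrease the potential at a rate proportional to its value, up to a term $\Exp[m]$.

\begin{proposition}\label{prop:erase}
If the support of $\mu$ is closed under updates, then
\[
J_{1,0}(\mu)\le-\Psi(\mu)+\Exp[m].
\]
\end{proposition}

\begin{proof}
Let $\mathbb H$ denote Shannon entropy, and let $\xi_i$ be the indicator of $i\in Z$. The chain rule and the fact that conditioning does not increase entropy give the first inequality below, which is a form of Han's inequality (see~\cite{CT}):
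\[
\mathbb H(Z)\ge\sum_{i=1}^n\mathbb H\big(\xi_i\mid(\xi_j)_{j\ne i}\big)
\ge\sum_{i=1}^n\ \sum_{\substack{X\ni i\\ \mu(X)>0}}\mu(X)\log\frac{\mu(X)+\mu(X-i)}{\mu(X)}.
\]
In the second inequality we dropped the nonnegative terms with $i\notin X$. Since $\pi(Z)/\pi(Z-i)=m/N$ for $i\in Z$, it follows that
\begin{align*}
J_{1,0}(\mu)&=\Exp\Big[\sum_{i\in Z}\log\frac{\mu(Z-i)}{\mu(Z)}+m\log\frac mN-2m\Big]\\
&\le\mathbb H(Z)+\Exp\Big[m\log\frac mN-2m\Big].
\end{align*}
From $m!\ge(m/e)^m$ we get $m\log(m/N)\le\log\pi(Z)+m$. It remains to observe that $\Psi(\mu)=-\mathbb H(Z)-\Exp[\log\pi(Z)]+2\,\Exp[m]$.
\end{proof}

\begin{proposition}\label{prop:decay}
There are constants $\eta,C>0$, depending only on $c$, such that
\[
\Exp|Z_t|\le C\,(ne^{-\eta t}+1)\qquad\text{for all }t\ge0.
\]
\end{proposition}

\begin{proof}
For every $t>0$, the support of $\mu_t$ is the set of states reachable from $Z_0$, which is closed under updates. So $\Psi(\mu_t)$ is continuous for $t\ge0$ and differentiable for $t>0$. Using $\sum_X\frac{d}{dt}\mu_t(X)=0$ and then Kolmogorov's forward equation, we find
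\[
\frac{d}{dt}\Psi(\mu_t)=\sum_X\frac{d\mu_t(X)}{dt}\Big(\log\frac{\mu_t(X)}{\pi(X)}+2|X|\Big)=\sum_{k\ge1}\sum_{d\ge0}J_{k,d}(\mu_t),
\]
where $X$ runs over the support.

By~\eqref{eq:integral} we can fix $0<\eta<1$ so small that
\[
(1-\eta)\Big(\log\int_0^1e^{G_{3/2}(u)/(1-\eta)}\,du-2\Big)<-\eta.
\]
Apply Proposition~\ref{prop:zero} with $\varphi=G_b/(1-\eta)$. As $n\to\infty$, the Riemann sum $I$ converges to the integral above. For large $n$ we therefore have
\[
(1-\eta)J_{1,0}(\mu_t)\le-\Exp\langle G_b\rangle_{Z_t}-\eta\,\Exp|Z_t|+1.
\]
Proposition~\ref{prop:erase} bounds the rest of this cost:
\[
\eta J_{1,0}(\mu_t)\le-\eta\Psi(\mu_t)+\eta\,\Exp|Z_t|.
\]
Adding these two inequalities to Propositions~\ref{prop:one} and~\ref{prop:several} gives
\[
\frac{d}{dt}\Psi(\mu_t)\le-\eta\Psi(\mu_t)+C_2
\]
for a constant $C_2>0$. Hence $\Psi(\mu_t)\le e^{-\eta t}\Psi(\mu_0)+C_2/\eta$, and Proposition~\ref{prop:range} completes the proof.
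\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

After time $O(\log n)$ the expected number of zero-bits is bounded by a constant. We still have to remove these last zero-bits and to return to discrete time.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Every update from a state $X$ flips some $i\in X$. So the total rate of these updates is at most $|X|(1+\lambda)^{n-1}\le e^b|X|\le5|X|$. The updates of type $(1,0)$ have total rate exactly $|X|$. Let $M$ be a positive integer. From any state with at most $M$ zero-bits, the chain therefore reaches $\emptyset$ within one unit of time with probability at least
\[
p_M:=\big((1-e^{-1/M})/5\big)^M.
\]

Let $\tau$ be the hitting time of $\emptyset$, and let $t_0:=\lceil\eta^{-1}\log n\rceil$. For each integer $t$ with $t_0\le t<2t_0$, Proposition~\ref{prop:decay} and Markov's inequality give
\[
\Pr[\tau>2t_0]\le\Pr[|Z_t|>M]+\Pr[1\le|Z_t|\le M]
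\le\frac{2C}{M}+\frac{\Pr[t<\tau\le t+1]}{p_M}.
\]
The events $\{t<\tau\le t+1\}$ are disjoint, so averaging over $t$ yields
\[
\Pr[\tau>2t_0]\le\frac{2C}{M}+\frac{1}{p_Mt_0}.
\]
As $M$ is arbitrary, $\Pr[\tau>2t_0]=o(1)$, uniformly in $f$ and $Z_0$. The number of rounds up to time $2t_0$ is Poisson with mean $2\Lambda t_0=\Theta(n\log n)$. Hence the runtime is $O(n\log n)$ with probability $1-o(1)$.

For the expectations, cut time into epochs of length $2t_0$. Our bounds hold for every initial state, so they apply to each epoch conditionally on the past. Thus in expectation $1+o(1)$ epochs begin before time $\tau$. Given the past, an epoch contains in expectation $2\Lambda t_0=O(n\log n)$ rounds and at most
\[
5\int_0^{2t_0}C(ne^{-\eta t}+1)\,dt=O(n)
\]
updates. This proves both claims.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

From now on $c\ge1.59$ is a constant and time is counted in rounds. Search points are still sets of zero-bits. We first find a distribution of linear functions that pushes the algorithm away from the optimum, and then build it into a single monotone function.

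\subsection{Two classes of bits}

Let $I_1:=(0.45,1.35]$ and $I_2:=[0,c]\setminus I_1$. Define $\omega:=0.9305$ on $I_1$ and $\omega:=1$ on $I_2$, and let
\[
\psi(s):=e^{s-c}\Big(\int_0^s\omega(x)\,dx-\omega(s)\Big)\qquad(0\le s\le c).
\]
Note that $|\psi|\le c$. In Appendix~\ref{app:classes} we check that
\begin{equation}\label{eq:classes}
\int_{I_1}\psi(s)\,ds>0\qquad\text{and}\qquad\int_{I_2}\psi(s)\,ds>0.
\end{equation}
Put $s_i:=ci/n$, and split $[n]$ into the classes $\{i:s_i\in I_1\}$ and $\{i:s_i\in I_2\}$. By~\eqref{eq:classes} there is a constant $0<\gamma\le c$ such that, for large $n$, the average of $\psi(s_i)$ over each class is at least $\gamma$. A permutation $\sigma$ of $[n]$ is \emph{admissible} if it maps each class to itself. We define
\[
v_\sigma(X):=\sum_{i\in X}2^{\sigma(i)},\qquad
W(X):=\sum_{i\in X}\omega(s_i),\qquad
D_\sigma(X):=\sum_{i\in X}\psi(s_{\sigma(i)}).
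\]
The algorithm will locally minimize $v_\sigma$, and $W$ measures its distance from the optimum. With only one class this would be Dynamic BinVal~\cite{LM}. Drift analysis with two classes of bits was used for a different dynamic problem in~\cite{JL}.

\begin{proposition}\label{prop:drift}
Let $0<\eps<1/20$ and let $n$ be large. Let $\sigma$ be admissible, let $|X|\le5\eps n$, and let $Y$ be an offspring of $X$. Then
\[
\Exp\big[(W(Y)-W(X))\,\one\{v_\sigma(Y)\le v_\sigma(X)\}\big]=\frac cn\,D_\sigma(X)+O(\eps^2),
\]
where the hidden constant depends only on $c$.
\end{proposition}

\begin{proof}
Mutations without upflips contribute nothing. The number of flipped bits is an upper bound on $|W(Y)-W(X)|$. So the mutations with at least two upflips contribute at most $\binom{|X|}{2}(c/n)^2(2+c)=O(\eps^2)$ in absolute value.

A given $i\in X$ is the only upflip with probability $(1+O(\eps))c/n$. Condition on this event and write $s:=s_{\sigma(i)}$. Then $v_\sigma(Y)\le v_\sigma(X)$ holds if and only if no $j\notin X$ with $\sigma(j)>\sigma(i)$ is flipped. This has probability $e^{s-c}+O(\eps)$. The flips at positions $j\notin X$ with $\sigma(j)<\sigma(i)$ are independent of it. Since $\omega(s_j)=\omega(s_{\sigma(j)})$, they increase $W$ by $\int_0^s\omega+O(\eps)$ in expectation, while the upflip decreases $W$ by $\omega(s)$. So $i$ contributes $\frac cn(\psi(s)+O(\eps))$, and we sum over $i\in X$.
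\end{proof}

\subsection{A monotone function with a clock}

We use constants $0<\eps<1/20$ and $\delta>0$, which will be chosen small, in this order. Let $L:=\lceil e^{\delta n}\rceil$ and $K_0:=\emptyset$. Let $K_1,\dots,K_{L+1}$ be random subsets of $[n]$ that contain each position with probability $\eps^2$. For $0\le l\le L$ and $0\le z\le n$, let $\sigma_{l,z}$ be a uniformly random admissible permutation. All these choices are independent.

We call $X$ \emph{$l$-sparse} if $|X\cap K_l|\le\eps^3n/2$. The \emph{level} $\ell(X)$ is the largest $l\in\{0,\dots,L\}$ for which $X$ is $l$-sparse. Put $z(X):=|X\cap K_{\ell(X)+1}|$ and
\[
f(X):=2^{n+1}\big((n+1)\ell(X)-z(X)\big)-v_{\sigma_{\ell(X),z(X)}}(X).
\]
Thus $f$ compares search points lexicographically. It prefers first a larger level, then a smaller value of $z$, and then a smaller value of $v_\sigma$. Removing an element from $X$ cannot decrease the level. If the level stays the same, then $z$ cannot increase, and if $z$ also stays the same, then $v_\sigma$ strictly decreases. So $f$ is monotone for every outcome of the random choices.

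The levels follow the construction of Lengler and Steger~\cite{LS}, and randomly permuted binary weights appear already in~\cite{DJSWZ13}. The feature that we add is that every change of $z$ brings a fresh permutation. This happens with constant probability per round, although only a small fraction of all mutations touch the two sets $K_l$ that are currently relevant.

As in~\cite{LS}, we study an auxiliary process $(X_t,\ell_t)_{0\le t\le L}$ that cannot skip levels. Let $X_0$ be uniformly random and $\ell_0:=0$. Write $z_t:=|X_t\cap K_{\ell_t+1}|$ and $\sigma_t:=\sigma_{\ell_t,z_t}$. For $t<L$, the offspring $Y_t$ of $X_t$ is treated by the first of the following rules that applies.
\begin{enumerate}[label=(\roman*)]
\item If $Y_t$ is $(\ell_t+1)$-sparse, then it is accepted and $\ell_{t+1}:=\ell_t+1$.
\item If $Y_t$ is not $\ell_t$-sparse, then it is rejected.
\item Otherwise $Y_t$ is accepted if and only if either $|Y_t\cap K_{\ell_t+1}|<z_t$, or $|Y_t\cap K_{\ell_t+1}|=z_t$ and $v_{\sigma_t}(Y_t)\le v_{\sigma_t}(X_t)$.
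\end{enumerate}
In cases (ii) and (iii) we set $\ell_{t+1}:=\ell_t$. The rules ensure that $X_t$ is always $\ell_t$-sparse. A \emph{phase} is a maximal interval of times on which $(\ell_t,z_t)$ is constant. The pair $(\ell_t,-z_t)$ never decreases lexicographically, so different phases have different pairs $(\ell_t,z_t)$.

\begin{proposition}\label{prop:typical}
Let $R:=\lfloor\eps^2n/(2c)\rfloor$. There is a $\beta>0$, depending only on $c$ and $\eps$, such that the following statements all hold with probability $1-O(L^2e^{-\beta n})$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|X_0|\ge n/3$. For all $l\ge1$, we have $|K_l|\le2\eps^2n$ and $X_0$ is not $l$-sparse.
\item If $|Y_t|\ge\eps n$ and $l\ge\ell_t+2$, then $Y_t$ is not $l$-sparse.
\item Any $R$ consecutive mutations flip at most $\eps^2n$ bits in total.
\item If a phase begins at time $t$, then $D_{\sigma_t}(X_t)\ge\gamma|X_t|-\eps^2n$.
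\item If a phase begins at time $t$ and $z_t>\eps^3n/2$, then it does not contain the time $t+R$.
\end{enumerate}
\end{proposition}

\begin{proof}
By a union bound, it is enough to show that each statement fails with probability $e^{-\Omega(n)}$ for fixed $t$ and $l$, with constants depending only on $c$ and $\eps$.

By the Chernoff bound, a fixed set of size at least $\eps n$ is $l$-sparse with probability at most $e^{-\eps^3n/8}$ for each $l\ge1$. This and further Chernoff bounds give (a) and (c). The process does not consult $K_l$ before it reaches level $l-1$. So conditioning on $\ell_t\le l-2$ and on the value of $Y_t$ does not change the law of $K_l$, and (b) follows in the same way.

The permutation $\sigma_{l,z}$ is consulted only during the phase with the pair $(l,z)$. Given that a phase begins at time $t$, and given $X_t$, the permutation $\sigma_t$ is therefore uniform among the admissible ones. Then $D_{\sigma_t}(X_t)$ is the sum of two samples without replacement, one from each class, and its mean is at least $\gamma|X_t|$. Hoeffding's inequality~\cite{Hoeffding} says that the sum of such a sample of at most $n$ numbers from $[-c,c]$ falls short of its mean by $x$ or more with probability at most $e^{-x^2/(2c^2n)}$. Taking $x=\eps^2n/2$ proves (d).

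Finally, a mutation that flips one bit of $X_t\cap K_{\ell_t+1}$ and nothing else is accepted and ends the phase. If $z_t>\eps^3n/2$, then in each round of the phase this has conditional probability at least $\frac12\eps^3c(1-c/n)^{n-1}=\Omega(1)$. This proves (e).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\mathcal F_t$ be generated by all sets $K_l$, all permutations $\sigma_{l,z}$, the point $X_0$ and the first $t$ mutations. Write $W_t:=W(X_t)$. We call a time $t\le L$ \emph{regular} if
\begin{enumerate}[label=(R\arabic*)]
\item $W_t\ge2\eps n$,
\item $|K_{\ell_t}\cup K_{\ell_t+1}|\le4\eps^2n$, and $X_t$ is not $l$-sparse for any $l>\ell_t$,
\item $D_{\sigma_t}(X_t)\ge\gamma|X_t|-(2c+1)\eps^2n$.
\end{enumerate}
Let $\tau$ be the first time that is not regular, and let $\tau:=L$ if there is none. This is a stopping time.

Suppose that $t<\tau$ and $W_t\le4\eps n$. Then $2\eps n\le|X_t|\le5\eps n$. If the mutation flips no bit of $K_{\ell_t}\cup K_{\ell_t+1}$, then by (R2) the offspring is accepted exactly when $v_{\sigma_t}(Y_t)\le v_{\sigma_t}(X_t)$. The decisions on all other mutations can change the drift of $W_t$ by at most $4\eps^2n\cdot\frac cn(1+c)=O(\eps^2)$. So Proposition~\ref{prop:drift} and (R3) give
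\[
\Exp[W_{t+1}-W_t\mid\mathcal F_t]\ge2c\gamma\eps-O(\eps^2)\ge c\gamma\eps,
\]
where we now fix $\eps$ small enough for the last step. The change $|W_{t+1}-W_t|$ is at most the number $F$ of flipped bits, and $\Exp[F^2e^F]=O(1)$. Hence for a small constant $0<\rho\le1$,
\[
\Exp\big[e^{-\rho(W_{t+1}-W_t)}\mid\mathcal F_t\big]\le1-\rho c\gamma\eps+\rho^2\,\Exp[F^2e^F]\le1.
\]
If instead $W_t>4\eps n$, then $\Exp[e^{-\rho W_{t+1}}\mid\mathcal F_t]\le e^{-4\rho\eps n}\,\Exp[e^F]\le e^{2c-4\rho\eps n}$. So whenever $t<\tau$ we have
\[
\Exp[e^{-\rho W_{t+1}}\mid\mathcal F_t]\le e^{-\rho W_t}+e^{2c-4\rho\eps n}.
\]
Statement (a) is $\mathcal F_0$-measurable and implies $W_0>4\eps n$. On this event, summing over $t$ gives $\Exp[e^{-\rho W_\tau}\mid\mathcal F_0]=O(Le^{-4\rho\eps n})$. By Markov's inequality and Proposition~\ref{prop:typical}, the probability that (a)--(e) hold and $W_\tau\ge2\eps n$ is at least
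\[
1-O(L^2e^{-\beta n})-O(Le^{-2\rho\eps n}).
\]
We fix $\delta\le2\eps$ so small that this exceeds $1-e^{-\delta n}$ for large $n$, and we assume from now on that this event occurs.

We claim that $\tau$ is regular. Condition (R1) holds by assumption. For $t<\tau$ we have $|Y_t|\ge W_t-\eps^2n\ge\eps n$ by (c). So (a), (b) and rule (i) show inductively that (R2) holds up to and including time $\tau$. In particular $z_\tau>\eps^3n/2$, and by (e) the current phase began fewer than $R$ rounds before $\tau$. By (c), at most $\eps^2n$ bits have changed since then. Each of them changes $D_{\sigma_\tau}(X)-\gamma|X|$ by at most $2c$, so (d) implies (R3). This proves the claim. Consequently $\tau=L$, and all times up to $L$ are regular.

By (R2) we now have $\ell(X_t)=\ell_t$ for all $t<L$, and by (b) we have $\ell(Y_t)\le\ell_t+1$. So rules (i), (ii) and (iii) apply exactly when the level of $Y_t$ is larger than, smaller than and equal to that of $X_t$, respectively. In each case $Y_t$ is accepted if and only if $f(Y_t)\ge f(X_t)$. Hence $X_0,\dots,X_L$ is the run of the \ooea on $f$ with the same start and the same mutations, and $|X_t|\ge W_t\ge\delta n$ throughout.

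The failure probability, averaged over the random function $f$, is at most $e^{-\delta n}$. So it is at most $e^{-\delta n}$ for some fixed $f$.
\end{proof}

\appendix

\section{Proof of inequality~\texorpdfstring{\eqref{eq:integral}}{(4)}}\label{app:integral}

Write $G:=G_{3/2}$, $s:=3u/2$ and $E(x):=\sum_{d\ge1}x^d/(d\cdot d!)$. Summing the series that defines $G$ gives
\[
G(u)=E(3/2)-E(s)+1-e^s+(2-\log u)\big(1-(1-s)e^s\big)\qquad(0<u\le1),
\]
and $G(0)=E(3/2)$. From $g_d''(u)=d(d-1)u^{d-2}\big((d-1)(2-\log u)-3\big)$ we get
\[
G''(u)=\tfrac94\,e^s\big((1+s)(2-\log u)-3\big).
\]
This is nonnegative, since $(1+s)(2-\log u)\ge(1+u)(3-u)\ge3$ on $(0,1]$. So $e^{G-2}$ is convex, and the trapezoidal rule bounds its integral from above. The table shows $G$ rounded to four decimals, together with upper bounds on $e^{G-2}$.
\[
\begin{array}{c|c|c}
u&G(u)&e^{G(u)-2}\le\\\hline
0&2.3186&1.376\\
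0.1&2.0545&1.057\\
0.2&1.8435&0.856\\
0.3&1.6845&0.730\\
0.4&1.5838&0.660\\
0.5&1.5516&0.639
\end{array}
\qquad\qquad
\begin{array}{c|c|c}
u&G(u)&e^{G(u)-2}\le\\\hline
0.6&1.6013&0.672\\
0.7&1.7493&0.779\\
0.8&2.0153&1.016\\
0.9&2.4229&1.527\\
1&3.0000&2.719\\
&&
\end{array}
\]
The nine interior bounds add up to $7.936$. Therefore
\[
\int_0^1e^{G(u)-2}\,du\le\frac1{10}\Big(\frac{1.376+2.719}{2}+7.936\Big)=0.99835<1.
\]

\section{Proof of the inequalities~\texorpdfstring{\eqref{eq:classes}}{(5)}}\label{app:classes}

Let $V(s):=\int_0^s\omega$. Then $V(0.45)=0.45$, $V(1.35)=1.28745$ and $V(1.59)=1.52745$. On an interval where $\omega$ is constant, $e^s(V(s)-2\omega)$ is an antiderivative of $e^c\psi(s)$. We use the values
\[
e^{0.45}=1.568312\ldots,\qquad e^{1.35}=3.857425\ldots,\qquad e^{1.59}=4.903748\ldots.
\]
For the first class,
\[
e^c\int_{I_1}\psi=1.411\,e^{0.45}-0.57355\,e^{1.35}>0.0004.
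\]
For the second class, note that $\psi(s)>0$ for $s\ge1.59$. Hence
\begin{align*}
e^c\int_{I_2}\psi&\ge e^c\int_0^{0.45}\psi+e^c\int_{1.35}^{1.59}\psi\\
&=2-1.55\,e^{0.45}+0.71255\,e^{1.35}-0.47255\,e^{1.59}>0.0004.
\end{align*}

\end{document}
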